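# A one-page proof of the quantitative fractional isoperimetric inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the quantitative isoperimetric inequality for fractional perimeters of Fusco, Millot and Morini, with the optimal exponent 1/2 in place of $s/4$ and an explicit constant. The key step is to project the set onto a suitably centred ball and expand a square. The only non-elementary input is the classical Riesz rearrangement inequality, without equality cases or remainder. The case we use is proved in an appendix.

## 1. Introduction

Let $N\ge1$ and $0<s<1$. Let $B\subset\mathbb R^N$ be the open unit ball and put $\omega=|B|$. For a measurable set $E$ with $0<|E|<\infty$, let $B_E$ be the ball centred at $0$ with $|B_E|=|E|$. The fractional perimeter, the deficit and the Fraenkel asymmetry are

$$
P_s(E)=\int_E\int_{E^c}\frac{dx\,dy}{|x-y|^{N+s}},\qquad
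D_s(E)=\frac{P_s(E)-P_s(B_E)}{P_s(B_E)},\qquad
A(E)=\inf_{a\in\mathbb R^N}\frac{|E\triangle(B_E+a)|}{|E|}.
$$

**Theorem.** *For every $N\ge1$, every $s\in(0,1)$ and every measurable $E\subset\mathbb R^N$ with $0<|E|<\infty$,*

$$
A(E)^2\le \frac{2^{N+6}N^2}{s(1-s)}\,D_s(E). \tag{1}
$$

*In particular,*

$$
A(E)\le 2\left(\frac{2^{N+4}N^2}{s(1-s)}\right)^{s/4}D_s(E)^{s/4}. \tag{2}
$$

Inequality (2), with an unspecified constant, is the main theorem of Fusco, Millot and Morini [10]. It follows from (1) because $A/2\le1$, and therefore $A/2\le(A^2/4)^{s/4}$.

### Previous proofs

* **Fusco, Millot and Morini [10]** proved the inequality with exponent $s/4$. They use the Caffarelli–Silvestre extension, the sharp quantitative isoperimetric inequality for the classical perimeter [9], concentration-compactness, the equality cases found by Frank and Seiringer [8], and a reduction to symmetric sets.

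* **Figalli, Fusco, Maggi, Millot and Morini [5]** proved $A^2\le C D_s$ for $N\ge2$, where this exponent is optimal. Their constant stays bounded as $s\uparrow1$. They use a spherical-harmonic expansion and the regularity theory of almost minimizers. Cinti, Merlino and Ruffini [4] have since obtained a stronger form of the inequality.

* **Frank and Lieb [6]** deduced $A^2\le C_{N,s}D_s$ for all $N\geq 1$ from a layer-cake formula and Christ's stability theorem for the Riesz inequality [3, 7]. The deduction is short, but Christ's theorem is deep.

* **Yan and Yao [15]** gave an elementary proof of quadratic stability for interaction energies. Their kernels are locally integrable, so their theorem does not cover $P_s$ as stated. However, one can apply it to a suitable locally integrable part of the fractional kernel and treat the rest by Riesz's inequality. This is the simplest earlier route that I know.

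Yan and Yao first reduce to a truncated quadratic kernel. For $|E|=|B|$, they truncate at distance $40$. They then distinguish two cases, according to whether some ball of radius $5$ holds more than $9/10$ of the mass. If one does, they build a competitor by moving the distant mass into that ball. This reduces the problem to an estimate for sets contained in a ball of radius $20$.

### What is new

The new ingredient is the projection argument in Steps 1 and 2 below. It proves stability for the truncated quadratic kernel directly, for all sets at once. It removes the case distinction, the competitor and the reduction to bounded sets, and it gives the explicit constant in (1).

The other ideas have precedents. Comparing with a truncated quadratic kernel is due to Yan and Yao [15], and I carry out the comparison with the layer-cake formula used in [6]. The centring is of the kind Weinberger [14] used for Neumann eigenvalues. It is obtained here by minimizing Huber's loss function [11]; see also [12]. Step 3 is a standard "bathtub" estimate, as in [2, 15].

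The constant in (1) blows up as $s\uparrow1$, so I do not recover the uniformity in $s$ proved in [5]. The theorem of [10] does not assert such uniformity.

### The one tool

For a measurable set $F$ and $r>0$, let

$$
M_F(r)=\big|\{(x,y)\in F\times F:\ |x-y|<r\}\big|.
$$

Riesz's rearrangement inequality [13, Theorem 3.7], applied to indicator functions, says that

$$
M_E(r)\le M_B(r)\qquad\text{whenever } |E|=|B| \text{ and } r>0. \tag{R}
$$

## 2. Proof of the theorem

Both $A$ and $D_s$ are invariant under dilations and translations, so we assume $|E|=\omega$. Define

$$
Q(F)=\int_F\int_F\min\{|x-y|,2\}^2\,dx\,dy,\qquad p(x)=\frac{x}{\max\{1,|x|\}}.
$$

The map $p$ is the nearest-point projection onto the convex set $\overline B$. It is therefore $1$-Lipschitz, and

$$
|p(x)-p(y)|\le\min\{|x-y|,2\},\qquad\text{with equality if }x,y\in B. \tag{3}
$$

**Step 1. After a translation of $E$, we have $\int_E p\,dx=0$.**

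The function $\varphi(x)=\int_0^{|x|}\min\{t,1\}\,dt$ is $C^1$, with $\nabla\varphi=p$. Put

$$
G(a)=\int_E\big(\varphi(x-a)-\varphi(x)\big)\,dx .
$$

Since $|p|\le1$, the integrand is at most $|a|$ in absolute value, and $G$ is $C^1$ with $\nabla G(a)=-\int_E p(x-a)\,dx$. For each fixed $x$, the integrand divided by $|a|$ tends to $1$ as $|a|\to\infty$. By dominated convergence, $G(a)/|a|\to\omega$. So $G$ attains its minimum at some point $a$, where $\nabla G(a)=0$. Replace $E$ by $E-a$.

From now on, let $m=|B\setminus E|=|E\setminus B|$. Note that $A(E)\le 2m/\omega$.

**Step 2. Project and expand the square.**

By (3) and Step 1,

$$
Q(E)\ge\int_E\int_E|p(x)-p(y)|^2\,dx\,dy
=2\omega\int_E|p|^2-2\Big|\int_E p\,\Big|^2=2\omega\int_E|p|^2 .
$$

For $B$ in place of $E$, the same computation holds with equality. Since $|p|=1$ outside $B$, subtracting gives

$$
Q(E)-Q(B)\ge2\omega\Big(m-\int_{B\setminus E}|x|^2\,dx\Big)=2\omega\int_{B\setminus E}(1-|x|^2)\,dx. \tag{4}
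$$

**Step 3. The right side of (4) controls $m^2$.**

By Bernoulli's inequality,

$$
\big|\{x\in B:\ 1-|x|\le t\}\big|\le N\omega t\qquad(t\ge0). \tag{5}
$$

Hence $1-|x|^2\ge1-|x|>t$ on a subset of $B\setminus E$ of measure at least $m-N\omega t$. Integrating in $t$, we obtain from (4)

$$
Q(E)-Q(B)\ge2\omega\int_0^{m/(N\omega)}(m-N\omega t)\,dt=\frac{m^2}{N}\ge\frac{\omega^2}{4N}A(E)^2. \tag{6}
$$

**Step 4. The deficit of $P_s$ controls the deficit of $Q$.**

Let $|F|=\omega$. The pairs in $F\times F^c$ at distance less than $r$ have measure $\omega^2r^N-M_F(r)$. The pairs in $F\times F$ at distance at least $r$ have measure $\omega^2-M_F(r)$. So, by Tonelli's theorem,

$$
P_s(F)=(N+s)\int_0^\infty\frac{\omega^2r^N-M_F(r)}{r^{N+s+1}}\,dr,\qquad
Q(F)=\int_0^2 2r\,\big(\omega^2-M_F(r)\big)\,dr .
$$

Put $\delta=M_B-M_E$, which is nonnegative by (R). Then

$$
P_s(E)=P_s(B)+(N+s)\int_0^\infty\frac{\delta(r)}{r^{N+s+1}}\,dr,\qquad
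Q(E)=Q(B)+\int_0^2 2r\,\delta(r)\,dr .
$$

All terms are nonnegative, so this also holds if $P_s(E)=\infty$. For $0<r\le2$ we have $(N+s)\,r^{-N-s-1}\ge N2^{-N-4}\cdot2r$. Together with (6), this gives

$$
P_s(E)\ \ge\ P_s(B)+\frac{N}{2^{N+4}}\big(Q(E)-Q(B)\big)\ \ge\ P_s(B)+\frac{\omega^2}{2^{N+6}}A(E)^2. \tag{7}
$$

It remains to bound the constant $P_s(B)$. Every $x\in B\setminus(B+z)$ satisfies $1-|x|\le|z|$. By (5), it follows that $|B\setminus(B+z)|\le\omega\min\{1,N|z|\}$. Thus

$$
P_s(B)=\int_{\mathbb R^N}\frac{|B\setminus(B+z)|}{|z|^{N+s}}\,dz
\le N\omega^2\int_0^\infty\frac{\min\{1,Nr\}}{r^{1+s}}\,dr
=\frac{N^{1+s}\omega^2}{s(1-s)}\le\frac{N^{2}\omega^2}{s(1-s)} .
$$

Dividing (7) by $P_s(B)$ proves (1), and hence (2). ∎

**Remark (other kernels).** The kernel enters only in Step 4. Let $K\in C^1(0,\infty)$ be nonincreasing and tend to $0$ at infinity. Suppose that $-K'(r)\ge\kappa r$ on $(0,2)$ for some $\kappa>0$. For $|E|=\omega$, (R) and (6) give

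$$
\int_0^\infty\big(-K'(r)\big)\,\delta(r)\,dr\ \ge\ \frac{\kappa\,\omega^2}{8N}A(E)^2 .
$$

The left side equals $\iint_{E\times E^c}K(|x-y|)-\iint_{B\times B^c}K(|x-y|)$. It also equals $\iint_{B\times B}K(|x-y|)-\iint_{E\times E}K(|x-y|)$. Each identity holds provided its term involving $B$ is finite. Taking $K(r)=r^{-\lambda}$ with $0<\lambda<N$ and $\kappa=\lambda2^{-\lambda-2}$, we recover the quadratic stability of the Riesz potential energy of sets [2, 6, 15], with an explicit constant.

## Appendix. A proof of (R)

Inequality (R) is a textbook result, and this appendix only serves to make the paper self-contained. The method is polarization, as in Baernstein and Taylor [1].

Fix $r>0$. Let $k=\mathbf 1_{rB}$ and $J(f)=\iint f(x)k(x-y)f(y)\,dx\,dy$. For $L>1$, let $\mathcal C$ be the set of measurable $f:\mathbb R^N\to[0,1]$ that vanish outside $LB$ and satisfy $\int f\le\omega$. It suffices to show that $J\le J(\mathbf 1_B)$ on $\mathcal C$, since we may then take $f=\mathbf 1_{E\cap LB}$ and let $L\to\infty$.

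The set $\mathcal C$ is weakly compact in $L^2(LB)$. The form $J$ is weakly continuous on $\mathcal C$, because its kernel is square integrable on $LB\times LB$. So among the maximizers of $J$ on $\mathcal C$ we can choose one, $f$, that minimizes $\int|x|^2f$.

Let $H$ be an open half-space containing $0$, and let $\sigma$ be the reflection in $\partial H$. For $x,y\in H$ put

$$
f_\pm(x)=f(x)\pm f(\sigma x),\qquad k_\pm(x,y)=k(x-y)\pm k(x-\sigma y).
$$

For such points $|x|<|\sigma x|$ and $|x-y|<|x-\sigma y|$, so $k_\pm\ge0$. Expanding the products shows that

$$
2J(f)=\int_H\int_H\big[k_+(x,y)f_+(x)f_+(y)+k_-(x,y)f_-(x)f_-(y)\big]\,dx\,dy .
$$

Now exchange the values $f(x)$ and $f(\sigma x)$ whenever $x\in H$ and $f_-(x)<0$. The resulting function lies in $\mathcal C$. The exchange preserves $f_+$ and replaces $f_-$ by $|f_-|$, so it does not decrease $J$. It strictly decreases $\int|x|^2f$ unless $f_-\ge0$ almost everywhere. By the choice of $f$, we conclude that $f_-\ge0$ almost everywhere in $H$.

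Consequently $u=k*f$ satisfies

$$
u(x)-u(\sigma x)=\int_Hk_-(x,y)f_-(y)\,dy\ge0\qquad\text{for every }x\in H.
$$

The same inequality holds for $v=k*\mathbf 1_B$, because $\mathbf 1_B(x)\ge\mathbf 1_B(\sigma x)$ on $H$.

Given $x\in B$ and $x'\notin B$, take $\partial H$ to be their perpendicular bisector. This gives $w(x)\ge w(x')$ for both $w=u$ and $w=v$. With $c=\inf_Bw\ge0$, it follows that

$$
\int(\mathbf 1_B-f)\,w\ \ge\ c\int(\mathbf 1_B-f)\ \ge\ 0 .
$$

Therefore

$$
J(f)=\int fu\le\int_Bu=\int fv\le\int_Bv=J(\mathbf 1_B).\qquad∎
$$

## References

1. A. Baernstein II and B. A. Taylor, *Spherical rearrangements, subharmonic functions, and ∗-functions in n-space*, Duke Math. J. 43 (1976).
2. A. Burchard and G. R. Chambers, *Geometric stability of the Coulomb energy*, Calc. Var. Partial Differential Equations 54 (2015).
3. M. Christ, *A sharpened Riesz–Sobolev inequality*, arXiv:1706.02007.
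4. E. Cinti, E. M. Merlino and B. Ruffini, *A strong quantitative form of the fractional isoperimetric inequality*, arXiv:2511.14885.
5. A. Figalli, N. Fusco, F. Maggi, V. Millot and M. Morini, *Isoperimetry and stability properties of balls with respect to nonlocal energies*, Comm. Math. Phys. 336 (2015); arXiv:1403.0516.
6. R. L. Frank and E. H. Lieb, *Proof of spherical flocking based on quantitative rearrangement inequalities*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 22 (2021); arXiv:1909.04595.
7. R. L. Frank and E. H. Lieb, *A note on a theorem of M. Christ*, arXiv preprint (2019).
8. R. L. Frank and R. Seiringer, *Non-linear ground state representations and sharp Hardy inequalities*, J. Funct. Anal. 255 (2008).
9. N. Fusco, F. Maggi and A. Pratelli, *The sharp quantitative isoperimetric inequality*, Ann. of Math. 168 (2008).
10. N. Fusco, V. Millot and M. Morini, *A quantitative isoperimetric inequality for fractional perimeters*, J. Funct. Anal. 261 (2011); arXiv:1012.0051.
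11. P. J. Huber, *Robust estimation of a location parameter*, Ann. Math. Statist. 35 (1964).
12. R. S. Laugesen, *Well-posedness of Weinberger's center of mass by Euclidean energy minimization*, J. Geom. Anal. 31 (2021).
13. E. H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.
14. H. F. Weinberger, *An isoperimetric inequality for the N-dimensional free membrane problem*, J. Rational Mech. Anal. 5 (1956).
15. X. Yan and Y. Yao, *Sharp stability for the interaction energy*, Arch. Ration. Mech. Anal. 246 (2022); arXiv:2008.07502.
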